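\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\baselinestretch}{1.3}

\begin{document}
\title{On the Share Size of Weighted Ramp\\ Secret Sharing Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of sharing an $\ell$-bit secret among $n$ parties that carry arbitrary weights adding up to one. Every set of weight at least $\beta$ must recover the secret, and every set of weight at most $\alpha$ must learn nothing about it. The figure of merit is the length of the shares as a function of the gap $\eps=\beta-\alpha$. In known schemes the shares either grow with $n$ or with the precision of the weights, or this growth is removed at the price of statistical security and a worse dependence on $1/\eps$. We first show that a layered scheme achieves shares of $O((\ell+\log^2(1/\eps))/\eps)$ bits for every $n$ and all weights. The scheme is perfect, linear and runs in polynomial time. We then show that, for fixed $\beta\in(0,1)$, some weights force a share of $\Omega(\ell/(\eps\log(1/\eps)))$ bits in any scheme. This determines the optimal share size up to a factor polylogarithmic in $1/\eps$. For long secrets, a party of weight $w$ receives at most $(w/\eps+o(1))\ell$ bits, uniformly in $n$, and the coefficient $w/\eps$ cannot be lowered in general. Finally, a second choice of parameters gives total share size $n/\sqrt{\eps}+\ell/\eps$ up to logarithmic factors, whereas rounding the weights gives $(n+\ell)/\eps$.
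\end{abstract}

\section{Introduction}
\subsection{Problem Statement}

Consider a set $P$ of $n$ parties in which party $i$ has a real weight $w_i\ge 0$. For $A\subseteq P$ we write $w(A)=\sum_{i\in A}w_i$. The weights are normalized so that $w(P)\le 1$. The case of interest is $w(P)=1$, and the inequality is allowed only because it is convenient in an induction. Fix $0\le\alpha<\beta\le1$ and let $\eps=\beta-\alpha$.

An \emph{$(\alpha,\beta)$-scheme} for $w$ is a randomized map from a secret $s\in\{0,1\}^\ell$ to binary strings $X_1,\ldots,X_n$, called the shares, of fixed lengths $|X_1|,\ldots,|X_n|$. With $X_A=(X_i)_{i\in A}$, it must satisfy two conditions:
\begin{itemize}
\item if $w(A)\ge\beta$, then $X_A$ determines $s$;
\item if $w(A)\le\alpha$, then the distribution of $X_A$ is the same for all $s$.
\end{itemize}
Both conditions are exact, that is, the scheme is perfect. The weights and parameters are known to everyone, and there is no other public data. The scheme is \emph{linear} if the shares are $\FF_2$-linear functions of $s$ and of uniform random bits. All logarithms are to base 2.

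The model arises when trust is tied to a resource, such as stake in a blockchain. There may then be very many parties, with weights spread over many orders of magnitude. We therefore define the \emph{optimal share size} as
\begin{equation}
L^\star(\alpha,\beta,\ell)=\sup_{n,\,w}\ \min_{\text{schemes}}\ \max_{i\in P}|X_i|.
\label{eqn:Lstar}
\end{equation}
It is not obvious from the definition that $L^\star$ is finite. Our goal is to find its order of growth in $\ell$ and $1/\eps$.

\subsection{Prior Work}

Shamir \cite{shamir} handled integer weights by giving a party one share for each unit of its weight. The share size is then linear in the weights. For exact thresholds, Beimel and Weinreb \cite{bw} obtained perfect schemes with share size $n^{O(\log n)}$ for any weights. Farr\`as and Guiot \cite{fg} obtained shorter shares by replacing the access structure with a nearby one. These bounds all grow with the weights or with $n$.

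A gap between the two thresholds is known to help when the weights are equal. It lets a long secret be packed into short shares \cite{bm,fy}, and algebraic geometry codes then give shares whose length does not depend on $n$ \cite{cc}.

For unequal weights, Garg \emph{et al.} \cite{garg} used the Chinese remainder theorem to build a statistically private ramp scheme in which a party of integer weight $W_i$ holds $O(W_i)$ bits. The closest work to ours is by Benhamouda, Halevi and Stambler \cite{bhs}. They observed that the weights can be rounded to multiples of about $\eps/n$, which gives share size
\begin{equation}
O\left(\max(n,\ell)/\eps\right).
\label{eqn:rounding}
\end{equation}
Tonkikh and Freitas \cite{swiper} studied such weight reductions in detail, with a worst-case total of order $n/\eps$ units. To remove the dependence on $n$, the authors of \cite{bhs} derived schemes from wiretap channels, with share sizes $\ell\log n\cdot\mathrm{poly}(1/\eps)$ and $\ell\cdot\mathrm{poly}(1/\eps)$. The dependence on $1/\eps$ in these schemes is worse than in (\ref{eqn:rounding}), and their guarantees are statistical. This left open whether either price has to be paid. To our knowledge, no perfect scheme with share size independent of $n$ and of the weights was known, so that even the finiteness of (\ref{eqn:Lstar}) was open.

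On the converse side, Csirmaz \cite{csirmaz} constructed access structures that need shares of $\Omega(\ell n/\log n)$ bits. Williamson \cite{williamson} recently removed the logarithm, using a structure defined by matchings rather than by weights. Our lower bound is Csirmaz's argument, applied to a weighted version of his example.

Our construction borrows three further ideas. Encoding several messages at staggered thresholds is the principle of priority encoding transmission \cite{pet}. Letting a group of parties simulate virtual parties is standard composition \cite{bl}, and it was combined with several thresholds per group in \cite{kny}. Sorting items and rounding them in groups of equal size is the linear grouping used in bin packing \cite{vl}. What is new here is the way these are combined, in particular a recursion whose depth has no effect on the share size.

\subsection{Main Results}

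Our results are the following.
\begin{enumerate}
\item For every $0<\delta<\eps$ there is a perfect linear scheme, running in polynomial time, with
\[
|X_i|\le\frac{w_i\ell}{\eps-\delta}+O\left(\frac{1+\log^2(\ell/\delta)}{\delta}\right)
\]
for all $n$ and all weights (Theorem~\ref{thm:main}). In particular,
\[
L^\star(\alpha,\beta,\ell)=O\left(\frac{\max(\log^2(1/\eps),\ell)}{\eps}\right).
\]
Thus $n$ in (\ref{eqn:rounding}) can be replaced by $\log^2(1/\eps)$, and neither price has to be paid.

\item For fixed $\beta\in(0,1)$ we have $L^\star=\Omega(\ell/(\eps\log(1/\eps)))$. The bound also holds for nonlinear schemes and for schemes with small errors (Theorem~\ref{thm:converse}). Hence $L^\star$ equals $\ell/\eps$ up to a factor polylogarithmic in $1/\eps$.

\item The same example has a set $G$ of parties that must hold $w(G)\ell/\eps$ bits in total. The leading term in the first result is therefore best possible.

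\item If the shares may depend on $n$, their total length can be made $n/\sqrt\eps+\ell/\eps$ up to logarithmic factors (Theorem~\ref{thm:total}).
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:schemes} builds the scheme in three steps and proves the lower bound. Section~\ref{sec:total} treats the total share size. Section~\ref{sec:results} evaluates the bounds in an example, and section~\ref{sec:conclusion} lists what remains open. The running time is analyzed in the Appendix.

\section{Proposed Schemes}
\label{sec:schemes}

Rounding makes one error per party, which is why its unit must be as small as $\eps/n$. We will make one error per binary digit of the weights instead. This takes care of the first $O(\log(\ell/\eps))$ digits. The remaining digits are treated together by a recursion.

Throughout, a \emph{symbol} is an element of the field with $2^\sigma$ elements, stored as $\sigma$ bits. Short secrets are padded with zeros. Every use of a sharing scheme draws fresh randomness.

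\subsection{Layering at Staggered Thresholds}
\label{sec:ladder}

Our only primitive is the packed form of Shamir's scheme \cite{shamir,bm,fy}.

\begin{lemma}
\label{lemma:packed}
Let $\tau\ge0$ and $k\ge1$ be integers. A secret of $k$ symbols can be shared linearly among at most $2^\sigma$ holders, with one symbol each, so that any $\tau+k$ holders determine it and any $\tau$ or fewer learn nothing.
\end{lemma}
\begin{IEEEproof}
Give the holders the values of $f(x)+x^\tau s(x)$ at distinct points. Here $s(x)$ has the $k$ secret symbols as its coefficients, and $f$ is a uniform polynomial of degree less than $\tau$. Any $\tau+k$ values determine the polynomial. At $\tau$ or fewer points the values of $f$ are uniform, and hence so are the shares.
\end{IEEEproof}

We will compose schemes that share several inputs. We say that $X_A$ \emph{depends only on} a subset $E$ of the inputs if its distribution is the same for any two input tuples that agree on $E$. Two rules follow from the use of fresh randomness. If schemes are run side by side, the joint view of $A$ depends only on the union of the corresponding subsets. If the outputs of one scheme are the inputs of a second, and $X_A$ depends only on a subset of these outputs, then $X_A$ depends only on the original inputs on which that subset depends.

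Fix an integer $m\ge1$, called the resolution, and a block length $b$. The next definition describes a scheme that releases about one block for every $1/m$ of weight.

\begin{defn}
Let $\omega$ be a weight function on a set $P$ of parties. A \emph{ladder for $\omega$ with slack $c$} is a linear scheme that shares at most $m\,\omega(P)$ blocks of $b$ bits and has the following property. For every $A\subseteq P$ there are sets of blocks $R(A)$ and $E(A)$, determined by $A$ alone, such that $X_A$ determines the blocks in $R(A)$, $X_A$ depends only on the blocks in $E(A)$, and
\begin{equation}
|R(A)|\ge m\,\omega(A)-c,\qquad |E(A)|\le m\,\omega(A)+c.
\end{equation}
\end{defn}

\begin{lemma}
\label{lemma:rungs}
Let $\omega(P)\le1$. For $t=1,\ldots,\lfloor m\,\omega(P)\rfloor$, share block $t$ with a linear $(\frac{t-1}{m},\frac tm)$-scheme for $\omega$. The result is a ladder for $\omega$ with slack 1.
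\end{lemma}
\begin{IEEEproof}
The set $A$ recovers block $t$ if $t\le m\,\omega(A)$, and it learns nothing about block $t$ if $t-1\ge m\,\omega(A)$. We can thus take $|R(A)|=\lfloor m\,\omega(A)\rfloor$ and $|E(A)|\le\lceil m\,\omega(A)\rceil$.
\end{IEEEproof}

We refer to the schemes in Lemma~\ref{lemma:rungs} as the \emph{rungs} of the ladder. Note that the slack does not depend on the number of parties.

\subsection{Layering by the Digits of the Weights}
\label{sec:digits}

The scheme has positive integer parameters $m$, $p$, $D$ and $\sigma$. A block consists of $p$ symbols, so $b=p\sigma$. Expand each weight in binary, in units of $1/(mp)$:
\begin{equation}
w_i=\frac{1}{mp}\Big(a_i+\sum_{j=1}^{D}c_{ij}2^{-j}\Big)+r_i,
\qquad 0\le r_i<\frac{2^{-D}}{mp},
\label{eqn:digits}
\end{equation}
where $a_i\ge0$ is an integer and $c_{ij}\in\{0,1\}$. Layer $j$ consists of the parties in $C_j=\{i:c_{ij}=1\}$, and its weight function is $\omega_j(i)=c_{ij}2^{-j}/(mp)$. Since $\omega_j(P)\le1$, we have
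\begin{equation}
|C_j|\le\min(n,\,mp\,2^D).
\label{eqn:classsize}
\end{equation}
We call $r$ the \emph{residual} weight function.

The dealer first encodes the secret into \emph{outer symbols} by Lemma~\ref{lemma:packed}. Party $i$ receives $a_i$ of them directly. The others are grouped into blocks and distributed through $D+1$ ladders, one for each $\omega_j$ and one for $r$. The following lemma analyzes this scheme, assuming that a ladder for $r$ is available.

\begin{lemma}
\label{lemma:assemble}
Suppose that $2^\sigma\ge mp$, that $2^\sigma\ge|C_j|$ for all $j$, and that an integer $\kappa\ge1$ satisfies
\begin{equation}
\kappa\le m\eps-2(D+3),\qquad \kappa p\sigma\ge\ell.
\label{eqn:kappa}
\end{equation}
Suppose also that $r$ has a ladder with slack 3 in which every party holds at most $e$ bits. Then $w$ has a linear $(\alpha,\beta)$-scheme for $\ell$-bit secrets with
\begin{equation}
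|X_i|\le w_i\,mp\sigma+\sigma\min(m,n/p)+e.
\label{eqn:assemble}
\end{equation}
\end{lemma}
\begin{IEEEproof}
We first build the ladder for $\omega_j$. All members of $C_j$ have the same weight under $\omega_j$, and $p2^j$ of them weigh exactly $1/m$. For rung $t$ we can therefore apply Lemma~\ref{lemma:packed} on $C_j$ with $\tau=(t-1)p2^j$ and $k=p2^j$. Since $k\ge p$, a block fits. By Lemma~\ref{lemma:rungs} we obtain a ladder with slack 1, in which a member of $C_j$ holds one symbol per rung.

The number of outer symbols needed is at most
\[
\sum_{i\in P}a_i+pm\Big(\sum_{j=1}^D\omega_j(P)+r(P)\Big)=mp\,w(P)\le2^\sigma.
\]
Hence they can be generated by Lemma~\ref{lemma:packed}. We use
\[
\tau=\lfloor p(m\alpha+D+3)\rfloor,\qquad k=\kappa p.
\]
The secret fits by (\ref{eqn:kappa}).

The slacks of the $D+1$ ladders add up to $D+3$. By (\ref{eqn:digits}), a set $A$ thus recovers at least
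\[
\sum_{i\in A}a_i+p\Big(m\sum_{j=1}^D\omega_j(A)+m\,r(A)-D-3\Big)=p\,(m\,w(A)-D-3)
\]
distinct outer symbols. In the same way, $X_A$ depends only on a fixed set of at most $p\,(m\,w(A)+D+3)$ outer symbols.

If $w(A)\le\alpha$, this fixed set has at most $\tau$ elements, so $A$ learns nothing. If $w(A)\ge\beta$, the number of symbols recovered is at least
\[
p(m\alpha+D+3)+p\,(m\eps-2(D+3))\ge\tau+\kappa p,
\]
so $A$ recovers the secret.

Finally, party $i$ holds $a_i\le w_i\,mp$ outer symbols directly. The ladders for $\omega_1,\ldots,\omega_D$ have at most $m\sum_j\omega_j(P)$ rungs altogether. This is at most $m$ because $w(P)\le1$. It is also at most $n/p$ because $\sum_j\omega_j(i)<1/(mp)$ for each $i$. Adding the $e$ bits of the residual ladder gives (\ref{eqn:assemble}).
\end{IEEEproof}

\subsection{Digit Layers with a Recursive Layer at the End}
\label{sec:recursive}

The residual weights are individually tiny. However, $n$ is unbounded, so together they may make up all of the weight. They cannot be dropped, and further digit layers would add to the slack.

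We instead merge the parties into large groups and let each group simulate $m$ virtual parties. The thresholds of consecutive virtual parties are $K$ members apart. This gap allows a virtual share of $K$ symbols to be stored at a cost of one symbol per member. The virtual parties can therefore afford a far more expensive scheme than the real ones.

\begin{lemma}
\label{lemma:residual}
Let $K\ge1$ be an integer with $mK\le2^\sigma$. Let $r$ be a weight function on $n$ parties with $r(P)\le1$ and $r_i\le1/(m^2K)$ for all $i$. Suppose that every weight function of total weight at most 1 on at most $n/K$ parties has, for each $t=1,\ldots,m$, a linear $(\frac{t-1}m,\frac tm)$-scheme for $b$-bit secrets with shares of at most $K\sigma/m$ bits. Then $r$ has a ladder with slack 3 in which every party holds at most $m\sigma$ bits.
\end{lemma}
\begin{IEEEproof}
Let $g=mK$. Sort the parties by decreasing $r_i$ and cut the list into consecutive groups $G_1,\ldots,G_Q$ of $g$ parties each. Fewer than $g$ parties are left over at the end. Let $\rho_q$ be the smallest weight in $G_q$, and let $\rho_0=1/(mg)$. Define $\tilde r_i=\rho_q$ for $i\in G_q$, and $\tilde r_i=0$ for the parties left over.

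A member of $G_q$ has weight at most $\rho_{q-1}$, and a party left over has weight at most $\rho_Q$. Therefore, for every $A$,
\begin{equation}
0\le r(A)-\tilde r(A)\le\sum_{q=1}^Qg(\rho_{q-1}-\rho_q)+g\rho_Q=g\rho_0=\frac1m.
\label{eqn:grouping}
\end{equation}

For each $q$ and each $h=1,\ldots,m$, create a virtual party $(q,h)$ of weight $v(q,h)=K\rho_q$. There are $mQ\le n/K$ virtual parties, and their total weight is $\tilde r(P)\le r(P)\le1$. By the hypothesis and Lemma~\ref{lemma:rungs}, $v$ has a ladder with slack 1 and at most $m\,r(P)\le m$ rungs. We share the blocks with this ladder. Each virtual party obtains at most $K\sigma$ bits, which we view as $K$ symbols.

Next, share the $K$ symbols of $(q,h)$ among the members of $G_q$, using Lemma~\ref{lemma:packed} with $\tau=(h-1)K$ and $k=K$. A real party receives at most $m$ symbols.

It remains to bound the slack. Fix $A$, put $x_q=|A\cap G_q|$, and let
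\[
A^-=\{(q,h):hK\le x_q\},\qquad A^+=\{(q,h):(h-1)K<x_q\}.
\]
Then $X_A$ determines the shares of the virtual parties in $A^-$, and it depends only on the shares of those in $A^+$. We have $\sum_qx_q\rho_q=\tilde r(A)$ and $\sum_qK\rho_q=\tilde r(P)/m\le1/m$. Together with (\ref{eqn:grouping}), this gives
\begin{align*}
v(A^-)&=\sum_qK\rho_q\lfloor x_q/K\rfloor\ge\tilde r(A)-\frac1m\ge r(A)-\frac2m,\\
v(A^+)&=\sum_qK\rho_q\lceil x_q/K\rceil\le\tilde r(A)+\frac1m\le r(A)+\frac1m.
\end{align*}
The ladder for $v$ has slack 1. Hence $A$ recovers at least $m\,r(A)-3$ blocks, and $X_A$ depends only on at most $m\,r(A)+2$ blocks.
\end{IEEEproof}

Neither the slack nor the share size in the conclusion of Lemma~\ref{lemma:residual} involves $K$. We can thus take $K$ large enough to absorb the cost of the smaller instances. This leads to our main result.

\begin{thm}
\label{thm:main}
Let $0<\delta<\eps$ and $\lambda=\lceil\log(\ell/\delta)\rceil+10$. Every weight function with $w(P)\le1$, on any number of parties, has a linear $(\alpha,\beta)$-scheme for $\ell$-bit secrets with
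\begin{equation}
|X_i|\le\frac{w_i\,\ell}{\eps-\delta}+\frac{561\,\lambda^2}{\delta}\qquad\text{for all }i.
\label{eqn:main}
\end{equation}
Sharing and reconstruction take time polynomial in $n$, $\ell$ and $1/\delta$.
\end{thm}
\begin{IEEEproof}
We use induction on $n$, for all values of the other parameters at once. There is nothing to prove for $n=0$, so let $n\ge1$.

Put $\Lambda=2^\lambda$. Then $\lambda\ge11$ and $\Lambda\ge2^{10}\ell/\delta$. Choose
\begin{gather*}
D=8\lambda,\qquad\sigma=11\lambda,\qquad K=\Lambda^6,\\
m=\left\lceil\frac{16\lambda+7}{\delta}\right\rceil,\qquad
\kappa=\lceil m(\eps-\delta)\rceil,\qquad
p=\left\lceil\frac{\ell}{\kappa\sigma}\right\rceil.
\end{gather*}
These parameters satisfy
\begin{equation}
m\le\frac{17\lambda}{\delta}\le\Lambda^2,\qquad p\le\ell\le\Lambda,\qquad b=p\sigma\le\Lambda^2.
\label{eqn:sizes}
\end{equation}
It follows that
\begin{equation}
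mp\,2^D\le\Lambda^{11}=2^\sigma,\qquad mK\le\Lambda^8=2^D\le2^\sigma.
\label{eqn:field}
\end{equation}

We first construct the residual ladder. By (\ref{eqn:digits}) and (\ref{eqn:field}), $r_i\le2^{-D}/m\le1/(m^2K)$. To check the remaining hypothesis of Lemma~\ref{lemma:residual}, note that $n/K<n$. We may therefore apply the theorem to at most $n/K$ parties, with
\[
\eps'=\frac1m,\qquad\delta'=\frac1{2m},\qquad\ell'=b.
\]
By (\ref{eqn:sizes}) we have $\ell'/\delta'\le2\Lambda^4$. The corresponding value of $\lambda$ thus satisfies
\begin{equation}
\lambda'\le4\lambda+11\le5\lambda.
\label{eqn:lambdaprime}
\end{equation}
By (\ref{eqn:main}), the shares in these smaller instances have at most
\[
2mb+1122\,m\,(5\lambda)^2\le2\Lambda^4+\Lambda^2\cdot28050\,\lambda^2\le3\Lambda^4\le\frac{K\sigma}{m}
\]
bits. Here we used $28050\,\lambda^2\le4^\lambda$, which holds for all $\lambda\ge11$, and $K/m\ge\Lambda^4$. Lemma~\ref{lemma:residual} now gives a ladder for $r$ with slack 3 and $e=m\sigma$.

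We next apply Lemma~\ref{lemma:assemble}. Its conditions on the field size follow from (\ref{eqn:classsize}) and (\ref{eqn:field}). The first condition in (\ref{eqn:kappa}) holds because
\[
\kappa\le m\eps-m\delta+1\le m\eps-(16\lambda+6)=m\eps-2(D+3),
\]
and the second holds by the choice of $p$. Moreover,
\begin{equation}
mp\sigma\le\frac{m\ell}{\kappa}+m\sigma\le\frac{\ell}{\eps-\delta}+m\sigma.
\label{eqn:rate}
\end{equation}
Substituting in (\ref{eqn:assemble}) and using $w_i\le1$, we obtain
\[
|X_i|\le\frac{w_i\ell}{\eps-\delta}+3m\sigma\le\frac{w_i\ell}{\eps-\delta}+\frac{3\cdot17\cdot11\,\lambda^2}{\delta}.
\]
This is (\ref{eqn:main}). The running time is bounded in the Appendix.
\end{IEEEproof}

\begin{cor}
\label{cor:upper}
We have $L^\star(\alpha,\beta,\ell)=O((\ell+\log^2(1/\eps))/\eps)$. Also, for $\ell\ge2$, every weight function has a linear scheme with
\begin{equation}
|X_i|\le\frac{w_i\ell}{\eps}+O\left(\frac{\sqrt\ell\,\log^2(\ell/\eps)}{\eps}\right).
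\label{eqn:long}
\end{equation}
The implied constants are absolute.
\end{cor}
\begin{IEEEproof}
For the first bound take $\delta=\eps/2$. Then $\lambda\le\log\ell+\log(1/\eps)+12$, so $\lambda^2=O(\ell+\log^2(1/\eps))$. For the second take $\delta=\eps/(2\sqrt\ell)$ and use $1/(\eps-\delta)\le(1+1/\sqrt\ell)/\eps$.
\end{IEEEproof}

We now show that no scheme can do much better. To cover schemes that are not perfect, we state the requirements in terms of entropy. For a uniform secret $S\in\{0,1\}^\ell$, we say that a scheme has \emph{error at most $\eta$} if
\begin{equation}
H(S\mid X_A)\le\eta\ell\ \text{ when }w(A)\ge\beta,\qquad
H(S\mid X_A)\ge(1-\eta)\ell\ \text{ when }w(A)\le\alpha.
\label{eqn:eta}
\end{equation}
A perfect scheme has $\eta=0$. The proof below follows the method of Csirmaz \cite{csirmaz}.

\begin{thm}
\label{thm:converse}
Let $M=2^d$, where $d\ge0$ is an integer and $M\eps\le\min(\beta,1-\beta)$. There are weights with $w(P)=1$ on $M+d+3$ parties, and a set $G$ of $d+1$ parties with $w(G)=M\eps$, such that every scheme with error at most $\eta$ satisfies
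\begin{equation}
\sum_{i\in G}|X_i|\ge(1-3\eta)\,\frac{w(G)\,\ell}{\eps}=(1-3\eta)M\ell.
\label{eqn:converse}
\end{equation}
\end{thm}
\begin{IEEEproof}
Let $G$ consist of one party of weight $\eps$ together with $d$ parties of weights $\eps,2\eps,\ldots,2^{d-1}\eps$. Every multiple of $\eps$ from $0$ to $M\eps$ is then the weight of a subset of $G$. Add $M$ parties $y_1,\ldots,y_M$ of weight $\eps$, a party $z$ of weight $\beta-M\eps$, and a party of weight $1-\beta-M\eps$. The total weight is 1.

Fix $t\in\{1,\ldots,M\}$. Let $B=\{z,y_1,\ldots,y_{t-1}\}$ and $Y=X_{y_t}$, and choose $A\subseteq G$ with $w(A)=(M-t)\eps$. Then
\[
w(A\cup B)=\alpha,\qquad w(A\cup B\cup\{y_t\})=\beta,\qquad w(G\cup B)\ge\beta.
\]
By (\ref{eqn:eta}), it follows that $I(Y;S\mid X_A,X_B)\ge(1-2\eta)\ell$ and $I(Y;S\mid X_G,X_B)\le\eta\ell$. Since conditioning does not increase entropy,
\begin{align*}
H(Y\mid X_B)&\ge H(Y\mid X_A,X_B)\\
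&\ge H(Y\mid X_A,X_B,S)+(1-2\eta)\ell\\
&\ge H(Y\mid X_G,X_B,S)+(1-2\eta)\ell\\
&\ge H(Y\mid X_G,X_B)+(1-3\eta)\ell.
\end{align*}
That is, $I(X_G;X_{y_t}\mid X_z,X_{y_1},\ldots,X_{y_{t-1}})\ge(1-3\eta)\ell$. Summing over $t$ with the chain rule gives
\[
\sum_{i\in G}|X_i|\ge H(X_G)\ge I(X_G;X_{y_1},\ldots,X_{y_M}\mid X_z)\ge(1-3\eta)M\ell.
\]
\end{IEEEproof}

Every set used in the proof contains $z$, whose share is not counted in (\ref{eqn:converse}). The bound therefore continues to hold if the dealer may also publish arbitrary data, since such data can be regarded as part of $X_z$.

\begin{cor}
\label{cor:optimal}
If $\eps\le\min(\beta,1-\beta)$, then
\begin{equation}
\frac{\min(\beta,1-\beta)}{2}\cdot\frac{\ell}{\eps\log(1/\eps)}\le L^\star(\alpha,\beta,\ell)\le C\,\frac{\ell+\log^2(1/\eps)}{\eps},
\label{eqn:optimal}
\end{equation}
where $C$ is an absolute constant.
\end{cor}
\begin{IEEEproof}
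The upper bound is Corollary~\ref{cor:upper}. For the lower bound take the largest admissible $M$ in Theorem~\ref{thm:converse}. Then $M>\min(\beta,1-\beta)/(2\eps)$. Also $M\le1/(2\eps)$, so $|G|=d+1\le\log(1/\eps)$. Some member of $G$ holds at least $M\ell/|G|$ bits.
\end{IEEEproof}

Summing (\ref{eqn:long}) over $G$ and comparing with (\ref{eqn:converse}) shows that, as $\ell\to\infty$, the proposed scheme gives $G$ the least possible number of bits up to a factor $1+o(1)$. In particular, $w_i\ell/\eps$ in (\ref{eqn:long}) cannot be replaced by $c\,w_i\ell/\eps$ for any $c<1$.

\section{Extension to the Total Share Size}
\label{sec:total}

Theorem~\ref{thm:main} keeps the largest share small. If the cost of interest is the sum of the share lengths, it is better to use a larger value of $p$. More of the weight is then paid in outer symbols directly, and the ladders have fewer rungs. No recursion is needed in this case.

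\begin{thm}
\label{thm:total}
Let $0<\delta<\eps$, $m=\lceil(8/\delta)\log(4/\delta)\rceil$ and $\sigma=\lceil\log(m(n+\ell))\rceil$. Every weight function on $n\ge1$ parties with $w(P)\le1$ has a linear $(\alpha,\beta)$-scheme for $\ell$-bit secrets with
\begin{equation}
\sum_{i\in P}|X_i|\le\frac{\ell}{\eps-\delta}+(2n\sqrt m+m)\,\sigma.
\label{eqn:total}
\end{equation}
\end{thm}
\begin{IEEEproof}
We apply Lemma~\ref{lemma:assemble} with
\[
D=\left\lceil\tfrac12\log m\right\rceil,\qquad\kappa=\lceil m(\eps-\delta)\rceil,\qquad
p=\max\left(\left\lceil\frac n{\sqrt m}\right\rceil,\left\lceil\frac\ell{\kappa\sigma}\right\rceil\right).
\]
Since $p\le n+\ell$ and $|C_j|\le n$, the field is large enough.

Let $y=\log(4/\delta)$, so that $y>2$. We have $m\le(4/\delta)(2y+1/4)$, which gives $\log m\le2y+1$ and $D\le y+3/2$. Hence
\[
m\delta\ge8y\ge2y+10\ge2D+7.
\]
Therefore $\kappa\le m\eps-m\delta+1\le m\eps-2(D+3)$. The second condition in (\ref{eqn:kappa}) holds by the choice of $p$.

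By (\ref{eqn:digits}), $r(P)\le n2^{-D}/(mp)\le1/m$. The empty scheme, which shares no blocks, is thus a ladder for $r$ with slack 3 and $e=0$.

Summing (\ref{eqn:assemble}) over the parties gives a total of at most $mp\sigma+n\sigma\cdot n/p$. The second term is at most $n\sqrt m\,\sigma$. Considering the two possible values of $p$, and arguing as in (\ref{eqn:rate}) for the second, the first term is at most $\ell/(\eps-\delta)+(n\sqrt m+m)\sigma$. This proves (\ref{eqn:total}).
\end{IEEEproof}

With $\delta=\eps/2$, the total is $n/\sqrt\eps+\ell/\eps$ up to factors logarithmic in $(n+\ell)/\eps$. The rounding schemes of \cite{bhs,swiper} use a number of units of order $n/\eps$ in the worst case. For short secrets, Theorem~\ref{thm:total} improves on this once $1/\eps$ exceeds a fixed power of $\log n$.

\section{Numerical Results}
\label{sec:results}

We have not optimized the constants, and the gains are asymptotic. To indicate where they begin, let $\eps=0.1$, $\delta=0.05$ and $\ell=128$, so that $\lambda=22$. Table~\ref{tab:compare} shows the share of a party of weight $0.1$.

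The baseline is plain rounding followed by Lemma~\ref{lemma:packed}. Party $i$ receives $\lfloor20n\,w_i\rfloor$ symbols of $\lceil\log(20n)\rceil$ bits, so that rounding uses at most half of the gap. More careful rounding \cite{swiper} saves a constant factor.

\begin{table}[h]
\caption{Share size in bits of a party of weight $0.1$, for $\eps=0.1$ and $\ell=128$}
\label{tab:compare}
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
$n$ & $10^4$ & $10^5$ & $10^6$ & $10^8$\\
\hline
Plain rounding & $3.6\times10^5$ & $4.2\times10^6$ & $5.0\times10^7$ & $6.2\times10^9$\\
Bound (\ref{eqn:main}) & $5.4\times10^6$ & $5.4\times10^6$ & $5.4\times10^6$ & $5.4\times10^6$\\
\hline
\end{tabular}
\end{table}

For this party, the bound of Theorem~\ref{thm:main} becomes the smaller of the two a little above $10^5$ parties. For smaller systems rounding remains the better choice.

\section{Conclusion}
\label{sec:conclusion}

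We have given a perfect, linear and efficient weighted ramp scheme whose share size does not depend on the number of parties or on the precision of the weights. Together with the lower bound, it shows that for fixed $\beta\in(0,1)$ the optimal share size is $\ell/\eps$ up to a factor polylogarithmic in $1/\eps$.

The exact order remains open. The two sides of (\ref{eqn:optimal}) differ by a factor $O(\log(1/\eps))$ when $\ell\ge\log^2(1/\eps)$, and by $O(\log^3(1/\eps))$ for a one-bit secret. We also do not know whether the term $n/\sqrt\eps$ in the total share size can be reduced.

\appendix[Running time of the scheme in Theorem~\ref{thm:main}]

We count bit operations, except that an arithmetic operation or a comparison on weights counts as one step. A representation of the field with $2^\sigma$ elements can be found in time polynomial in $\sigma$ \cite{shoup}.

Apart from the recursive calls, the dealer expands and sorts the weights and evaluates polynomials. By (\ref{eqn:sizes}) and (\ref{eqn:field}), the number and the degrees of these polynomials are bounded by a polynomial in $n\Lambda$. This work therefore takes at most $C(n\Lambda)^c$ steps, for absolute constants $C$ and $c\ge2$.

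We claim that the total time is at most $2C(n\Lambda)^c$. There are at most $m\le\Lambda^2$ recursive calls, and there are none if no virtual party is created. Each call has $n'\le n/\Lambda^6$ parties and, by (\ref{eqn:lambdaprime}), a parameter $\Lambda'=2^{\lambda'}\le\Lambda^5$. Thus $n'\Lambda'\le n/\Lambda$. By induction on $n$, the calls together take at most
\[
\Lambda^2\cdot2C(n/\Lambda)^c\le2Cn^c\le C(n\Lambda)^c
\]
steps, which proves the claim. Since $\Lambda\le2^{11}\ell/\delta$, the time is polynomial in $n$, $\ell$ and $1/\delta$. Reconstruction follows the same recursion with interpolation in place of evaluation, and the same bound applies.

\end{document}
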